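\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Decay Rates of the Least Squares Uncertainty\\ in Chaotic Orbit Determination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orbit determination recovers the initial condition of a dynamical system, together with parameters in its law of motion, from noisy observations of one orbit. We study how the formal standard deviation of a parameter decays with the number $n$ of observations. From experiments with the standard map, Spoto and Milani conjectured the rate $n^{-1/2}$ on invariant curves and proposed a power law on chaotic orbits. For general hyperbolic measures the decay was only known to be slower than exponential. We prove the conjecture on invariant curves, and we show that the power law fails for hyperbolic measures in general. At every sufficiently large parameter value, the standard map has mixing hyperbolic measures realizing every rate $n^{-a+o(1)}$ with $a\ge1/2$, every rate $\exp(-n^{\beta+o(1)})$ with $0<\beta<1$ and, along subsequences, rates arbitrarily close to exponential. The power law does hold for measures of maximal entropy of smooth surface diffeomorphisms with positive entropy. Whether it holds for the standard map with respect to area is not decided here.
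\end{abstract}

\section{Introduction}

The orbit of a celestial body is computed by a least squares fit to observations, and the reliability of the result is reported through the covariance matrix of the fit \cite{MG}. The unknowns usually include dynamical parameters, such as a moment of inertia or a non-gravitational acceleration, as well as the initial condition. When the motion is chaotic, nearby orbits separate exponentially fast, and one may hope that the data then discriminate very sharply between parameter values. In his discussion of the rotation of Hyperion, Wisdom \cite{Wis} suggested that the knowledge gained from a chaotic orbit grows exponentially with the time span of the observations. In this paper we determine which rates can occur.

Spoto and Milani \cite{SM} tested this suggestion on the standard map. They found exponential decay of the uncertainty when only the initial condition of a chaotic orbit is fitted. When the parameter is fitted as well, they found a power law, with exponent about $-0.675$. For orbits on Moser invariant curves they conjectured that all three standard deviations decay like $n^{-1/2}$. The rigorous work that followed leaves both statements about the parameter open. Mar\`o \cite{Maro} treated invariant curves of nearly integrable maps when the parameter is known. Mar\`o and Bonanno \cite{MB} proved that, for any ergodic hyperbolic measure, the uncertainty decays more slowly than every exponential once the parameter is included. They obtained a polynomial bound for a class of affine maps, and remarked that they could not prove one in general. Bertozzi and Bonanno \cite{BB} later gave sufficient conditions for such a bound.

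Our main result is that there is no polynomial bound for general hyperbolic measures. The theorem of \cite{MB} is in fact optimal, already for the standard map and at every large value of its parameter. We also prove the conjecture on invariant curves, identify exactly when the rate is $n^{-1/2}$, and establish the power law for measures of maximal entropy. The measures in our main counterexample are singular. A second example shows that the power law can fail at Lebesgue almost every point of an analytic conservative system of positive entropy, although that system has some zero Lyapunov exponents. For the standard map itself, area has recently been shown to have positive entropy at large parameters \cite{OA}; in that case we prove only that the decay is at least as fast as $n^{-1/2}$ and slower than exponential.

The proofs compare the least squares estimator with explicit suboptimal ones. A comparison of this kind, combined with a truncation that makes a locally contracting recursion usable globally, is applied to nonlinear filtering in \cite{SAS}. The variational problem that we meet is the one solved in least squares shadowing \cite{Wang}. Our counterexample uses the anti-integrable description of orbits \cite{AA} and the argument behind Newhouse's gap lemma \cite{New}, by which Duarte \cite{Duarte} found tangencies for the standard map at all large parameters. We need prescribed small angles rather than exact tangencies, and give a direct construction. Measures that accumulate on a tangency appear in \cite{BCS1}, and the flexibility of Oseledets angles for abstract cocycles is studied in \cite{BL}. The result on maximal entropy rests on a theorem of Buzzi, Crovisier and Sarig \cite{BCS2}.

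Section \ref{sec:setup} formulates the problem, and Section \ref{sec:sub} contains the two comparison lemmas. Section \ref{sec:general} gives the asymptotics of the covariance for general invariant measures. Section \ref{sec:app} treats the standard map and the conservative example, and Section \ref{sec:concl} concludes.

\section{Set-up}\label{sec:setup}

Let $f_\mu$ be a family of diffeomorphisms of a closed Riemannian manifold $M$, jointly $C^1$ in the real parameter $\mu$ and the point $z$. We fix the true value of $\mu$ and write
\[
f=f_\mu,\qquad z_j=f^j(z),\qquad X(z)=\partial_\mu f_\mu(z)\in T_{f(z)}M .
\]
The points $z_j$, $|j|\le n$, are observed with independent isotropic errors. The error variance only multiplies the covariance by a constant, so we set it equal to one.

An infinitesimal change $(\xi,s)\in T_zM\oplus\R$ of the initial condition and the parameter displaces the orbit by the solution of
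\begin{equation}\label{eq:var}
w_{j+1}=Df(z_j)w_j+sX(z_j),\qquad w_0=\xi .
\end{equation}
As in \cite{SM,MB}, the \emph{normal matrix} $C_n$ is the matrix of the quadratic form
\[
Q_n(\xi,s)=\sum_{|j|\le n}|w_j|^2,
\]
and the \emph{covariance matrix} is $\Gamma_n=C_n^{-1}$. It exists as soon as $X(z_j)\ne0$ for some $-n\le j<n$. The square roots of its diagonal entries are the formal standard deviations of the unknowns. We denote by $\sigma_n=\sigma_n(z)$ the one belonging to $\mu$, and we put $I_n=\sigma_n^{-2}$. As in the papers just cited, all our statements concern these quantities; we do not discuss the convergence of the nonlinear fit.

\begin{assumption}\label{ass}
The initial condition is distributed according to an ergodic $f$-invariant Borel probability measure $\nu$, and $\nu(X\ne0)>0$.
\end{assumption}

The second condition says that the parameter affects the observed orbit. The matrix $\Gamma_n$ involves only $f$ and $X$, so we do not require $\nu$ to be invariant at other parameter values. We call $\nu$ \emph{hyperbolic} if none of its Lyapunov exponents is zero. We say that the \emph{power law} holds at $z$ if there is $a<\infty$ such that $\sigma_n(z)\ge n^{-a}$ for all large $n$. The complementary bound $\sigma_n=O(n^{-1/2})$ will turn out to be automatic.

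The model of \cite{SM} is the \emph{standard map} of $\T^2=(\R/2\pi\Z)^2$,
\begin{equation}\label{eq:std}
f_\mu(x,y)=(x+y-\mu\sin x,\;y-\mu\sin x).
\end{equation}
Its lift to the cylinder has the same covariance matrices. Assumption \ref{ass} holds for every ergodic measure that is not carried by the four points $\{0,\pi\}^2$. Theorem \ref{thm:kam} below proves the conjecture on invariant curves of \eqref{eq:std}. The main result, Theorem \ref{thm:main}, provides for each large $\mu$ and each $\beta\in(0,1)$ a mixing hyperbolic measure for which
\[
\sigma_n=\exp\bigl(-n^{\beta+o(1)}\bigr)\qquad\text{almost surely.}
\]

\section{Suboptimal Estimators}\label{sec:sub}

We need bounds on $I_n$ in both directions. Upper bounds come from trial solutions of \eqref{eq:var}, and lower bounds from trial estimators of $\mu$.

\subsection{Variational Form of the Covariance}

Let $P_n$ be the matrix of the positive definite form $\xi\mapsto Q_n(\xi,0)$, and let $\xi_n$ be the minimizer of $\xi\mapsto Q_n(\xi,1)$.

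\begin{lemma}\label{lem:schur}
We have $I_n=\min_\xi Q_n(\xi,1)$, and
\begin{equation}\label{eq:schur}
\Gamma_n=\begin{pmatrix}P_n^{-1}&0\\0&0\end{pmatrix}+\sigma_n^2\,(\xi_n,1)\otimes(\xi_n,1).
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives $Q_n(\xi,s)=Q_n(\xi-s\xi_n,0)+s^2Q_n(\xi_n,1)$. Invert this block diagonal form and return to the variables $(\xi,s)$.
\end{proof}

From now on, a \emph{solution} of \eqref{eq:var} is one with $s=1$. Every solution bounds $I_n$ from above. In particular, a measurable vector field $v$ satisfying
\begin{equation}\label{eq:coh}
v(f(z))=Df(z)v(z)+X(z)\qquad\nu\text{-almost everywhere}
\end{equation}
gives $I_n\le\sum_{|j|\le n}|v(z_j)|^2$.

\subsection{Estimators Built from the Equation of Motion}

For the standard map put
\[
\Phi(x)=2x-\mu\sin x,\qquad c(x)=\Phi'(x)=2-\mu\cos x .
\]
Orbits correspond, through $z_j=(x_j,x_j-x_{j-1})$, to sequences with
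\begin{equation}\label{eq:rec}
x_{j+1}+x_{j-1}=\Phi(x_j)\pmod{2\pi}.
\end{equation}
The solutions of \eqref{eq:var} are the sequences $w_j=(u_j,u_j-u_{j-1})$ with
\begin{equation}\label{eq:jac}
(Hu)_j:=u_{j+1}+u_{j-1}-c(x_j)u_j=-\sin x_j .
\end{equation}

\begin{lemma}\label{lem:dual}
If $u$ solves \eqref{eq:jac}, and $\varphi\neq0$ is supported in $[-n+1,n-1]$, then
\[
\frac{\bigl(\sum_j\varphi_j\sin x_j\bigr)^2}{\|H\varphi\|_{\ell^2}^2}\le I_n\le5\sum_{j=-n-1}^nu_j^2 .
\]
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{lem:schur}. Every solution of \eqref{eq:jac} satisfies $\sum_j\varphi_j\sin x_j=-\sum_{|j|\le n}u_j(H\varphi)_j$. Apply the Cauchy--Schwarz inequality to the minimizing solution.
\end{proof}

The lower bound has a statistical meaning. Insert the observed angles into \eqref{eq:rec} with a trial value of $\mu$, and sum the defects with weights $\varphi_j$. After normalization this gives, to first order, an unbiased estimator of the error in $\mu$, with standard deviation $\|H\varphi\|/|\sum\varphi_j\sin x_j|$. A localized approximate null vector of $H$ therefore yields a very accurate estimator from a short piece of orbit.

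\section{Asymptotics of the Covariance}\label{sec:general}

Subsection \ref{sec:erg} gives bounds that hold for every ergodic measure. In Subsection \ref{sec:hyp} we reduce the hyperbolic case to the growth of a single vector field, and in Subsection \ref{sec:mme} we control that growth for measures of maximal entropy.

\subsection{General Ergodic Measures}\label{sec:erg}

Let $\mathcal I$ be the infimum of $\int|v|^2\,d\nu$ over the measurable solutions of \eqref{eq:coh}, with $\inf\emptyset=\infty$.

\begin{theorem}\label{thm:erg}
Under Assumption \ref{ass} we have $\mathcal I>0$ and, for $\nu$-almost every $z$,
\[
\lim_{n\to\infty}\frac{I_n}{2n}=\mathcal I,\qquad\lim_{n\to\infty}\frac{\log I_n}{n}=0 .
\]
Thus $\sigma_n=O(n^{-1/2})$, and $n^{-1/2}$ is the exact order if and only if \eqref{eq:coh} has a solution in $L^2(\nu)$.
\end{theorem}

\begin{proof}
Let $J_m(z)$ be the minimum of $\sum_{j=0}^{m-1}|w_j|^2$ over solutions of \eqref{eq:var}, and let $w^m_j(z)$ be the minimizer. Both are continuous in $z$. Cut $[-n,n]$ into consecutive windows of length $m$, and average over the $m$ ways of doing so. This gives
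\[
I_n\ge\frac1m\sum_{i=-n}^{n-m+1}J_m(z_i).
\]
Put $\mathcal J=\sup_m m^{-1}\int J_m\,d\nu$. It is positive because $J_2>0$ wherever $X\ne0$. Birkhoff's theorem, applied to $J_m$ and to $|v|^2$, shows that
\[
\mathcal J\le\liminf\frac{I_n}{2n}\le\limsup\frac{I_n}{2n}\le\mathcal I .
\]
For the first limit it remains to prove $\mathcal I\le\mathcal J$ when $\mathcal J<\infty$. Define
\[
v_m(z)=\frac1m\sum_{i=0}^{m-1}w^m_i(z_{-i})\in T_zM .
\]
Convexity and invariance give $\int|v_m|^2\,d\nu\le\mathcal J$. The sum telescopes under the dynamics:
\[
v_m(f(z))-Df(z)v_m(z)-X(z)=\frac1m\bigl(w^m_0(z_1)-w^m_m(z_{1-m})\bigr).
\]
The right side has $L^2$ norm at most $C(1+\sqrt{m\mathcal J})/m$, which tends to zero. A weak limit point of $(v_m)$ therefore solves \eqref{eq:coh} and has squared norm at most $\mathcal J$.

For the second limit we follow \cite{MB} and apply Oseledets' theorem to the invertible cocycle $(\xi,s)\mapsto(Df\,\xi+sX,s)$. A vector in an Oseledets space with nonzero exponent tends to zero in one direction of time. Its last coordinate is constant, so it vanishes. Since the Oseledets spaces span, the space with exponent zero contains a vector $(\xi,1)$. Hence $I_n\le Q_n(\xi,1)\le e^{o(n)}$.
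\end{proof}

\begin{remark}
By ergodic decomposition, $e^{-o(n)}\le\sigma_n\le C(z)n^{-1/2}$ for the standard map at every $\mu$ and Lebesgue almost every $z$.
\end{remark}

\subsection{Hyperbolic Measures}\label{sec:hyp}

Suppose that $\nu$ is hyperbolic. The space with exponent zero in the preceding proof is then a line, spanned by a vector $(v(z),1)$. The field $v$ solves \eqref{eq:coh}, and $|v(z_j)|\le e^{o(|j|)}$. Write $S_n=\sum_{|j|\le n}|v(z_j)|^2$.

\begin{theorem}\label{thm:hyp}
Let Assumption \ref{ass} hold with $\nu$ hyperbolic. There is $\gamma>0$ such that, for $\nu$-almost every $z$,
\[
(1-o(1))\,S_{\lfloor n/2\rfloor}\le I_n\le S_n,\qquad
\Gamma_n=\sigma_n^2\bigl[(v(z),1)\otimes(v(z),1)+O(e^{-\gamma n})\bigr].
\]
In particular, the power law holds at $z$ if and only if $|v(z_j)|$ grows at most polynomially in $|j|$.
\end{theorem}

\begin{proof}
Let $\chi_i$ be the Lyapunov exponents, let $\chi=\min|\chi_i|$, and decompose $\xi=\sum\xi^i$ along the Oseledets spaces at $z$. The Oseledets projections at $z_{\pm n}$ have norm $e^{o(n)}$. Looking at time $n$ if $\chi_i>0$, and at time $-n$ otherwise, we obtain
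\begin{equation}\label{eq:comp}
|\xi^i|\le e^{-|\chi_i|n+o(n)}Q_n(\xi,0)^{1/2},
\end{equation}
uniformly in $\xi$. Thus $\|P_n^{-1}\|\le e^{-2\chi n+o(n)}$.

Now take $\xi=\xi_n-v(z)$. Then $Q_n(\xi,0)=S_n-I_n\le e^{o(n)}$, and \eqref{eq:comp} gives
\[
|Df^j(z)\xi|\le e^{-\chi n/2+o(n)},\qquad|j|\le n/2 .
\]
So the minimizing solution is exponentially close to $v(z_j)$ for $|j|\le n/2$. Since $S_n\ge I_n\to\infty$, the lower bound on $I_n$ follows. The formula for $\Gamma_n$ follows from \eqref{eq:schur}, because $I_n=e^{o(n)}$.
\end{proof}

The major axis of the confidence ellipsoid, which is the quantity studied in \cite{MB}, is thus asymptotically proportional to $\sigma_n$. The same is true of the uncertainty of each initial coordinate in which $v(z)$ has a nonzero component.

\subsection{Measures of Maximal Entropy}\label{sec:mme}

\begin{theorem}\label{thm:mme}
Let $M$ be a surface, let $f$ be $C^\infty$ with positive topological entropy, and let $\nu$ be a measure of maximal entropy satisfying Assumption \ref{ass}. Then there is $a<\infty$ such that, for $\nu$-almost every $z$ and all large $n$,
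\[
n^{-a}\le\sigma_n\le C(z)\,n^{-1/2}.
\]
\end{theorem}

\begin{proof}
The measure is hyperbolic by Ruelle's inequality \cite{Rue}. We use Theorem A and the theorem on exponential tails in Section 1 of \cite{BCS2}, which together state the following. There is $\chi>0$ such that, for every $\varepsilon>0$, there are a measurable set $\Lambda$, a splitting $E^s\oplus E^u$ over its orbit, and constants $K,C\ge1$ and $\vartheta<1$, with
\begin{equation}\label{eq:pesin}
\max\bigl(\|Df^k|_{E^s(f^jy)}\|,\|Df^{-k}|_{E^u(f^jy)}\|\bigr)\le K_je^{-\chi k},\qquad K_j:=Ke^{\varepsilon|j|},
\end{equation}
for $y\in\Lambda$, $j\in\Z$ and $k\ge0$, and such that the first entrance time $\tau\ge0$ into $\Lambda$ satisfies $\nu(\tau>m)\le C\vartheta^m$. Almost everywhere the splitting is that of Oseledets.

Let $B\ge2$ bound $\|Df^{\pm1}\|$, put $A=(2/\chi)\log B$, and take $\varepsilon=\chi/(2+2A)$. Let $e^s,e^u$ be unit vectors of the splitting at $f^jy$, and let $k=\lceil(2/\chi)\log(2K_j)\rceil$. By \eqref{eq:pesin}, $|Df^ke^s|\le1$ and $|Df^ke^u|\ge2$, so $|e^u-e^s|\ge B^{-k}$. The projections $\pi^s,\pi^u$ at $f^jy$ therefore have norm at most $CK_j^A$. Iterating \eqref{eq:coh} and using $|v(z_j)|\le e^{o(|j|)}$, we get
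\[
v(y)=\sum_{k\ge1}Df^{k-1}\pi^sX(f^{-k}y)-\sum_{k\ge0}Df^{-k-1}\pi^uX(f^ky).
\]
The terms are $O(e^{-\chi k/2})$, uniformly in $y\in\Lambda$. Thus $v$ is essentially bounded on $\Lambda$, and \eqref{eq:coh} gives $|v|\le CB^{\tau}$ almost everywhere. It follows that $v\in L^p(\nu)$ for some $p\in(0,2]$. By Birkhoff's theorem,
\[
I_n\le S_n\le\Bigl(\sum_{|j|\le n}|v(z_j)|^p\Bigr)^{2/p}=O(n^{2/p}).
\]
Any $a>1/p$ works. The upper bound on $\sigma_n$ is in Theorem \ref{thm:erg}.
\end{proof}

\section{Application to Conservative Maps}\label{sec:app}

\subsection{Invariant Curves of the Standard Map}

Let $K:\R/\Z\to\T^2$ be a real-analytic embedding with $f(K(t))=K(t+\omega)$, where $\omega$ is Diophantine. The curve may be contractible, as in the experiment of \cite{SM}, and $\mu$ need not be small. Put $e=K'$, and choose an analytic field $b$ along the curve with $\det(e,b)=1$. Since $f$ preserves area,
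\[
Df\,e(t)=e(t+\omega),\qquad Df\,b(t)=b(t+\omega)+T(t)\,e(t+\omega)
\]
for some function $T$. Its mean $\kappa$ does not depend on $b$. We call $K$ a \emph{Moser curve} if the usual twist condition $\kappa\ne0$ holds. This is automatic when $K=(x(t),y(t))$ is a graph over the $x$-circle with $x'>0$: the choice $b=(0,1/x')$ gives $T(t)=1/(x'(t)x'(t+\omega))>0$.

\begin{theorem}\label{thm:kam}
Along a Moser curve there is a nonzero analytic solution $v(t)$ of \eqref{eq:coh}, orthogonal to $e$ in $L^2(dt)$, such that at every point $z=K(t)$
\[
\lim_{n\to\infty}2n\,\Gamma_n=\frac{(e(t),0)\otimes(e(t),0)}{\|e\|_{L^2}^2}+\frac{(v(t),1)\otimes(v(t),1)}{\|v\|_{L^2}^2}.
\]
The standard deviation of $\mu$ is therefore asymptotic to a positive multiple of $n^{-1/2}$ at every point of the curve. The same holds for $x$ and $y$ at all but finitely many points.
\end{theorem}

\begin{proof}
As $\omega$ is Diophantine, the equation $g(t+\omega)-g(t)=h(t)$ has an analytic solution for every analytic $h$ of mean zero. Solving it with $h=T-\kappa$ and replacing $b$ by $b+ge$, we may assume $T\equiv\kappa$. This is the standard reduction of KAM theory \cite{HCFLM}.

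We have $X=Df\,(0,-\sin x)$. Write $(0,-\sin x(t))=h_1e+h_2b$. The coefficient $h_2=-x'\sin x$ has mean zero. For $v=g_1e+g_2b$, equation \eqref{eq:coh} becomes
\[
g_2(t+\omega)-g_2(t)=h_2(t),\qquad g_1(t+\omega)-g_1(t)=h_1(t)+\kappa\bigl(g_2(t)+h_2(t)\bigr).
\]
Solve the first equation, and choose the free constant in $g_2$ so that the right side of the second has mean zero. Solve the second, and choose the free constant in $g_1$ so that $v\perp e$. The function $x(t)$ is not constant, since otherwise $y=x_j-x_{j-1}$ would be constant too. Hence $X\not\equiv0$ on the curve, and $v\not\equiv0$.

Use a subscript $j$ for evaluation at $t+j\omega$. Let $U_n$ be the matrix with columns $(e(t),0)$, $(b(t)/n,0)$ and $(v(t),1)$. Under \eqref{eq:var} these columns generate the sequences $e_j$, $(b_j+\kappa je_j)/n$ and $v_j$. For continuous $G$ and $F$, equidistribution gives
\[
\frac1{2n}\sum_{|j|\le n}G(j/n)F_j\longrightarrow\frac12\int_{-1}^1G\cdot\int_0^1F .
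\]
Consequently
\[
\frac1{2n}U_n^TC_nU_n\longrightarrow\operatorname{diag}\bigl(\|e\|^2,\ \kappa^2\|e\|^2/3,\ \|v\|^2\bigr).
\]
The stated limit follows from $\Gamma_n=U_n(U_n^TC_nU_n)^{-1}U_n^T$.

The diagonal entries of the limit are analytic in $t$. The entry for $\mu$ is positive, and the entry for $x$ is not identically zero because $x'\not\equiv0$. If the entry for $y$ vanished identically, then $y'\equiv0$ and $v_y\equiv0$. The first identity forces $\mu=0$. The second component of \eqref{eq:coh} would then read $\sin x\equiv0$, which is false.
\end{proof}

\subsection{Chaotic Orbits of the Standard Map}

\begin{theorem}\label{thm:main}
There is $\mu_0$ such that the following holds for the standard map at every $\mu\ge\mu_0$. In each of the three cases below there is a mixing, hyperbolic, invariant probability measure $\nu$ of positive entropy such that the stated property holds $\nu$-almost everywhere.
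\begin{enumerate}
\item[(a)] Given $a\ge1/2$: $\ \sigma_n=n^{-a+o(1)}$.
\item[(b)] Given $\beta\in(0,1)$: $\ \sigma_n=\exp(-n^{\beta+o(1)})$.
\item[(c)] Given positive numbers $\varepsilon_n\to0$: $\ \sigma_n\le e^{-\varepsilon_nn}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:erg}, the range of $a$ in (a) cannot be enlarged, and $\varepsilon_n$ in (c) cannot be replaced by a positive constant.

The orbits are assembled from pieces on which $H$ has a null vector up to an error $\theta$. Such a piece contributes about $\theta^{-2}$ to $I_n$, but has length only of order $\log(1/\theta)$. Suppose that we are given numbers $\theta_k\in(0,1]$ and integers
\begin{equation}\label{eq:L}
L_k\ge2+\log(1/\theta_k),\qquad k\ge1 .
\end{equation}
A \emph{tile of type $k$} is an interval of $2L_k+1$ integers carrying the label $k$. Let $\Sigma$ be the space of partitions of $\Z$ into tiles, with the shift map.

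\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:glue} below, there is a Borel map $\pi:\Sigma\to\T^2$ that intertwines the shift with $f$ and has no fixed point of $f$ in its image. At the image of a tiling,
\begin{equation}\label{eq:two}
\frac1{16}\max_{\text{tiles in }[-n+1,n-1]}\theta_k^{-2}\ \le\ I_n\ \le\ 125\sum_{\text{tiles meeting }[-n-1,n]}(2L_k+1)\,\theta_k^{-2}.
\end{equation}

Take $L_k$ minimal in \eqref{eq:L}, except that we increase $L_1$ and $L_2$ so that $L_2=L_1+1$. Let $(p_k)$ be positive probabilities with $\ell:=\sum p_k(2L_k+1)<\infty$. Give $\Sigma$ the stationary renewal measure under which successive types are independent with law $(p_k)$. This is an irreducible, positive recurrent Markov chain. It is aperiodic because $2L_1+1$ and $2L_2+1$ are coprime, so it defines a K-automorphism. Its image $\nu$ under $\pi$ is a nontrivial factor, and is therefore mixing with positive entropy \cite{CFS}. By Ruelle's inequality and preservation of area, $\nu$ is hyperbolic.

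Number the tiles by $i\in\Z$, with tile $0$ containing the origin. The types $k_i$, $i\ne0$, are independent with law $(p_k)$. Almost surely, for large $n$, all tiles with $|i|\le n/(2\ell)$ lie in $[-n+1,n-1]$, and all tiles meeting $[-n-1,n]$ have $|i|\le n+1$.

For (a) and (b) let $p_k=2^{-k}$. The Borel--Cantelli lemma gives
\[
\max_{|i|\le N}k_i=(1+o(1))\log_2N\qquad\text{almost surely.}
\]
For (b) take $\theta_k=\exp(-2^{\beta k})$. Then $\ell<\infty$, and both bounds in \eqref{eq:two} equal $\exp(n^{\beta+o(1)})$.

For (a) take $\theta_k=2^{-ak}$. The lower bound in \eqref{eq:two} is $n^{2a+o(1)}$. For $i\ne0$ the variables $Y_i=(2L_{k_i}+1)\theta_{k_i}^{-2}$ have finite moments of every order $p<1/(2a)\le1$. The law of large numbers then gives
\[
\sum_{|i|\le n+1}Y_i\le\Bigl(\sum_{|i|\le n+1}Y_i^p\Bigr)^{1/p}=O(n^{1/p}),
\]
so the upper bound is also $n^{2a+o(1)}$.

For (c) choose $n_k\ge k4^k$ with $\varepsilon_{n_k}\le2^{-k}$. Put
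\[
\theta_k=\exp(-\varepsilon_{n_k}n_k-2),\qquad p_k=k/n_k\quad(k\ge2),\qquad p_1=1-\sum_{k\ge2}p_k .
\]
Then $\ell<\infty$. The probability that type $k$ does not occur among the tiles $1\le i\le n_k/(2\ell)$ is $O(e^{-k/(2\ell)})$, which is summable. Hence, almost surely, $I_{n_k}\ge\theta_k^{-2}/16\ge\exp(2\varepsilon_{n_k}n_k)$ for all large $k$.
\end{proof}

It remains to construct $\pi$. For the rest of this subsection we set
\[
\eta=\frac1{5000},\qquad q=\frac2{\eta\mu},\qquad G=\{x\in\R:|\cos x|\ge2\eta\}.
\]
Implied constants are absolute, and $\mu$ is larger than an absolute constant. We will repeatedly use that $\mu q^2=O(1/\mu)$, and that
\begin{equation}\label{eq:big}
|c(x)|\ge q^{-1}+1\qquad\text{whenever }|\cos x|\ge\eta .
\end{equation}

\begin{lemma}\label{lem:glue}
For all data satisfying \eqref{eq:L}, there is a map $\pi$ with the properties used in the preceding proof.
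\end{lemma}

\begin{proof}
Consider first a single tile, with data $\theta$ and $L$, and index its sites by $-L,\dots,L$. By \eqref{eq:L},
\begin{equation}\label{eq:small}
q^L\le q^2\theta^2\le\theta^2/(200\mu).
\end{equation}
Let $(x_j^*)$ and $(m_j^*)$ be the sequences that Lemma \ref{lem:angle} below provides for this $\theta$. We look for orbits of the form $x_j=x_j^*+d_j$ on the tile.

\emph{Step 1: half a tile.} Given $\alpha,b\in[-4,4]$, consider
\[
d_{j+1}+d_{j-1}=\Phi(x_j^*+d_j)-\Phi(x_j^*)\quad(1\le j\le L),\qquad d_0=\alpha,\quad d_{L+1}=b .
\]
For $d_j\in[-\eta,\eta]$, the right side is monotone in $d_j$ with slope at least $1/q$ in modulus, by \eqref{eq:big}. Solving for $d_j$ defines a $2q$-Lipschitz map from $[-\eta,\eta]^L$ into $[-8q,8q]^L$. There is thus a unique solution, and it depends smoothly on $(\alpha,b)$. Along it define
\[
m_{L+1}=0,\qquad m_j=\frac1{c(x_j)-m_{j+1}},\qquad\varphi_0=1,\qquad\varphi_j=m_1\cdots m_j .
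\]
Then $|m_j|\le q$, and $\varphi$ solves $H\varphi=0$ at the sites $1,\dots,L$, with boundary values $1$ and $0$. Hence $\partial_\alpha d_j=\varphi_j$ and $|\varphi_j|\le q^j$. In the same way $\zeta_j:=\partial_bd_j$ satisfies $|\zeta_j|\le q^{L+1-j}$. Since $d=0$ when $\alpha=b=0$,
\[
|d_j|\le q^j|\alpha|+4q^{L+1-j}.
\]
We also have $|m_j-m_j^*|\le q^2\bigl(\mu|d_j|+|m_{j+1}-m_{j+1}^*|\bigr)$. Iterating this gives
\begin{equation}\label{eq:mdiff}
|m_1-m_1^*|\le\mu\sum_{j=1}^Lq^{2j}|d_j|+q^{2L+1}\le\tfrac12\bigl(|\alpha|+q^L\bigr).
\end{equation}
The sites $-1,\dots,-L$ are treated symmetrically, with the same notation.

\emph{Step 2: a whole tile.} Prescribe $d_{\pm(L+1)}=b^\pm\in[-4,4]$. The only remaining equation is the one at the centre,
\[
F(\alpha,b^-,b^+):=\Phi(x_0^*+\alpha)-\Phi(x_0^*)-d_1-d_{-1}=0 .
\]
Its derivative in $\alpha$ is $r:=c(x_0)-m_1-m_{-1}$. By \eqref{eq:angle} and \eqref{eq:mdiff}, $|r-\theta|\le2\mu|\alpha|+q^L$. Therefore
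\begin{equation}\label{eq:r}
\theta/2\le r\le3\theta/2\qquad\text{for }|\alpha|\le\theta/(8\mu).
\end{equation}
By \eqref{eq:small}, $|F(0,b^-,b^+)|\le8q^L<\theta^2/(16\mu)$. So $F$ has exactly one zero $\alpha$ in this range, and $|\partial\alpha/\partial b^\pm|\le2q^L/\theta\le1$. The end values $d_{\pm L}$ are then $3q$-Lipschitz functions of $(b^-,b^+)$ in the maximum norm.

\emph{Step 3: gluing.} Now fix a tiling. At each junction we require that the boundary value $x^*_{\pm(L+1)}+b^\pm$ of a tile agree modulo $2\pi$ with the value of $x^*+d$ at the adjacent site of the neighbouring tile. We achieve this by setting $b^\pm$ equal to the neighbour's end value of $d$ plus a constant in $(-\pi,\pi]$, which depends only on the two types. This keeps $|b^\pm|\le4$.

By Step 2, the family of all end values, with entries in $[-\eta,\eta]$, is then subject to a fixed point equation with Lipschitz constant $3q<1$ in the supremum norm. Its unique solution gives a sequence satisfying \eqref{eq:rec} at every site. Define $\pi$ to be the point $(x_0,x_0-x_{-1})$ of this sequence, now indexed by $\Z$. The map is Borel, being a limit of the iterates, and equivariant by uniqueness. We have $|\cos x_j|\le5/\mu$ at the centres of tiles and $|\cos x_j|\ge\eta$ elsewhere, so the orbit is not a fixed point.

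\emph{Step 4: the lower bound.} Return to the local indices of one tile, and extend $\varphi$ by zero outside it. Then $H\varphi$ equals $-r$ at the centre, equals $\varphi_{\pm L}$ at the sites $\pm(L+1)$, and vanishes elsewhere. Hence
\[
\|H\varphi\|\le\tfrac32\theta+2q^L\le2\theta,\qquad\sum_j\varphi_j\sin x_j\ge\sin x_0-\frac{2q}{1-q}\ge\frac12 .
\]
Lemma \ref{lem:dual} gives the lower bound in \eqref{eq:two}.

\emph{Step 5: the upper bound.} We solve \eqref{eq:jac} on a tile with $u_{\pm(L+1)}=b^\pm\in[-1,1]$. On each half,
\[
u_j=h_j+u_0\varphi_j+b^\pm\zeta_j,
\]
where $h$ is the solution on that half with zero boundary values. By \eqref{eq:big}, $\max|h_j|\le q(2\max|h_j|+1)$, so $|h_j|\le2q$. The equation at the centre is
\[
ru_0=\sin x_0+h_1+h_{-1}+b^+\zeta_1+b^-\zeta_{-1},
\]
and \eqref{eq:r} gives $|u_0|\le4/\theta$. Thus $|u_j|\le5/\theta$ on the tile. The end values satisfy $|u_{\pm L}|\le3q+4q^L/\theta\le1$, and their Lipschitz constant in $(b^-,b^+)$ is at most $q+4q^{2L}/\theta<1/2$. Gluing by a contraction, as in Step 3, gives a solution of \eqref{eq:jac} on $\Z$ with $|u_j|\le5/\theta_k$ on every tile of type $k$. Lemma \ref{lem:dual} completes the proof.
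\end{proof}

The last ingredient is an orbit that is uniformly hyperbolic except at one site, where its stable and unstable slopes differ by a prescribed amount.

\begin{lemma}\label{lem:angle}
For every $\theta\in(0,1]$ there is a real sequence with $x^*_{j+1}+x^*_{j-1}=\Phi(x^*_j)$ for all $j\in\Z$ and
\[
x_0^*\in[0,\pi],\qquad0\le\cos x_0^*\le4/\mu,\qquad x_j^*\in G\quad(j\ne0),
\]
together with numbers $m_j^*\in[-q,q]$, $j\ne0$, such that
\begin{equation}\label{eq:angle}
m^*_{\pm j}=\frac1{c(x^*_{\pm j})-m^*_{\pm(j+1)}}\quad(j\ge1),\qquad c(x_0^*)-m_1^*-m_{-1}^*=\theta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a truncated recursion.} The recursion in \eqref{eq:angle} contracts only away from the zeros of $c$, so we cut it off. Let $\psi(x)=\min\{1,(|\cos x|-\eta)_+/\eta\}$, which equals one on $G$. Consider the equation
\[
g(t,s)=\frac{\psi(s)}{c(s)-g(s,\Phi(s)-t)},
\]
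whose right side is read as zero where $\psi(s)=0$. Work with $1$-Lipschitz functions $g:\R^2\to[-q,q]$, using the maximum norm on $\R^2$. By \eqref{eq:big}, the right side is bounded by $q$ and has Lipschitz constant at most
\[
q/\eta+q^2(2\mu+3)=O(1/\mu).
\]
Its dependence on $g$ is a $q^2$-contraction in the supremum norm. There is therefore a solution $g$, and it is $O(1/\mu)$-Lipschitz.

\emph{Step 2: a curve of candidates.} The function $c$ maps the interval $\{t\in[0,\pi]:0\le\cos t\le4/\mu\}$ onto $[-2,2]$, with derivative at least $\mu/2$. On this interval $\Phi$ is $2$-Lipschitz. By the contraction principle, for each $s\in\R$ the equation
\[
c(t)=\theta+g(t,s)+g(t,\Phi(t)-s)
\]
has a unique solution $t=t(s)$ in the interval, and $t(\cdot)$ is $O(\mu^{-2})$-Lipschitz. Define $x_j(s)$, $j\in\Z$, by
\[
x_0(s)=t(s),\qquad x_1(s)=s,\qquad x_{j+1}+x_{j-1}=\Phi(x_j).
\]
It suffices to find $s$ with $x_j(s)\in G$ for all $j\ne0$. For such an $s$, the numbers $m^*_{\pm j}=g(x_{\pm(j-1)},x_{\pm j})$ satisfy \eqref{eq:angle}.

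\emph{Step 3: expansion and distortion.} The functions $x_j$ are Lipschitz. Their derivatives $D_j$ satisfy, almost everywhere,
\[
D_0=O(\mu^{-2}),\qquad D_1=1,\qquad D_{-1}=-1+O(\mu^{-2}),\qquad D_{j+1}=c(x_j)D_j-D_{j-1}.
\]
Suppose that $x_1,\dots,x_{N-1}$ map an interval $J$ into $G$. For $1\le j<N$, the ratios $\rho_j=D_{j+1}/D_j=c(x_j)-D_{j-1}/D_j$ satisfy $|\rho_j|\ge1/q$ and have constant sign on $J$. So $x_1,\dots,x_N$ are monotone on $J$, and each step expands lengths by a factor at least $1/q$.

Write $\Delta$ for the difference of the values at two points of differentiability in $J$. Then
\[
|\Delta\rho_1|\le\mu|\Delta x_1|+O(\mu^{-2}),\qquad|\Delta\rho_j|\le\mu|\Delta x_j|+q^2|\Delta\rho_{j-1}|\quad(j\ge2),
\]
and $|\Delta x_j|\le q^{N-j}|\Delta x_N|$. Summing over $j$ gives
\[
\bigl|\Delta\log|D_N|\bigr|\le q\sum_{j=1}^{N-1}|\Delta\rho_j|\le4\mu q^2|\Delta x_N|+O(\mu^{-2}).
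\]
In particular, if $x_N(J)$ has length at most one, then $|D_N|$ varies on $J$ by a factor at most two. The same statements hold for negative indices.

\emph{Step 4: nested intervals.} Put $\delta=1/40$. We construct nested closed intervals $J$, together with integers $N^\pm\ge1$, such that
\[
x_j(J)\subset G\quad(-N^-<j<N^+,\ j\ne0),\qquad|x_{N^+}(J)|\ge\delta,\qquad|x_{-N^-}(J)|\ge\delta .
\]
Start with $J=[0,1]$ and $N^\pm=1$. Given $J$, divide it into ten equal closed subintervals. Write $N=N^+$, and call a subinterval $J'$ \emph{short} if $|x_N(J')|<\delta$.

Suppose that a short $J'$ exists. Then $|x_N(J)|\le1$. Otherwise some interval between $J'$ and $J$ would have an image of length exactly one, and the distortion bound would give $1\le20\delta$. The complement of $G$ consists of intervals of length at most $5\eta$ centred on $\pi/2+\pi\Z$, and $x_N(J)$ meets at most one of them. Its preimage in $J$ is an interval of length at most
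\[
2\,\frac{5\eta}{\delta}\,|J|<\frac{|J|}{10}.
\]
It meets at most two of the subintervals, and we discard those. If no subinterval is short, we discard none. We do the same for the index $-N^-$, and replace $J$ by one of the six or more subintervals $J'$ that remain.

If $J'$ is not short, keep $N^+$. If it is short, then $x_N(J')\subset G$ and $|x_N(J')|\ge\delta/20$. Hence $|x_{N+1}(J')|\ge\delta/(20q)\ge\delta$, and we increase $N^+$ by one. Update $N^-$ in the same way. This completes the inductive step.

The intervals shrink to a point $s$. Each $x_j$ is continuous, so both $N^+$ and $N^-$ tend to infinity. Therefore $x_j(s)\in G$ for every $j\ne0$.
\end{proof}

\subsection{An Example with Respect to Volume}

Absolute continuity and positive entropy together do not guarantee the power law either. Our example is a smooth skew product of a familiar type \cite{Rud}. Let $\Lambda$ be a cocompact lattice in $\mathrm{SL}_2(\R)$, and put
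\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
On $(\R/\Z)^2\times\Lambda\backslash\mathrm{SL}_2(\R)$ define
\[
f_\mu(b,g)=\bigl(Ab,\ g\,a_{\tau(b)}\exp(\mu E)\bigr),\qquad\tau(b)=\cos2\pi b_1 .
\]
These maps are real analytic, preserve volume and have positive entropy. We use the product of the flat metric and the left-invariant metric in which $E$, $E^T$ and $\operatorname{diag}(1,-1)$ are orthonormal.

\begin{proposition}\label{prop:vol}
At $\mu=0$ we have $\sigma_n=\exp(-n^{1/2+o(1)})$ for Lebesgue almost every initial condition.
\end{proposition}

\begin{proof}
The $E$-component of \eqref{eq:var} is $u_{j+1}=e^{-\tau(A^jb)}u_j+1$. The other components satisfy homogeneous equations that do not involve $u$. Thus $I_n$ is the minimum of $\sum_{|j|\le n}u_j^2$ over solutions of this scalar recursion. Define $R_0=0$ and $R_{j+1}=R_j+\tau(A^jb)$. Then
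\[
e^{R_k}u_k-e^{R_i}u_i=\sum_{l=i+1}^ke^{R_l},\qquad i<k .
\]
Taking $u_0=0$ gives $\log I_n\le4\max_{|j|\le n}|R_j|+O(\log n)$. Conversely, whenever $-n\le i<l<k\le n$, every solution satisfies
\[
\max(|u_i|,|u_k|)\ge\tfrac12\exp\bigl(R_l-\max(R_i,R_k)\bigr).
\]

The functions $\tau\circ A^j$ are orthogonal. By the almost sure invariance principle \cite{DP}, on a suitable probability space $R_j=W(j)+O(j^{1/2-\delta})$ as $j\to\infty$, where $\delta>0$ and $W$ is a Brownian motion of variance $1/2$. The same holds in negative time. Hence $\log I_n\le n^{1/2+o(1)}$.

Now fix $0<\gamma<\min(\delta,1/2)$, and cut $[0,n]$ into about $n^{2\gamma}$ intervals of length about $n^{1-2\gamma}$. On each of them, independently and with probability bounded below, $W$ rises and then falls by at least $n^{1/2-\gamma}$. By the Borel--Cantelli lemma, this happens on at least one interval for all large $n$. So $\log I_n\ge n^{1/2-\gamma}$ eventually, and $\gamma$ is arbitrarily small.
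\end{proof}

\section{Conclusions}\label{sec:concl}

The main findings, and the question that they leave open, are as follows.
\begin{itemize}
\item On Moser curves of the standard map, the initial conditions and the parameter are determined at the rate $n^{-1/2}$, as conjectured in \cite{SM}. For the initial conditions, finitely many points of each curve may be exceptions.
\item For any ergodic measure on which the parameter acts, the rate is at least $n^{-1/2}$ and slower than exponential. It is exactly $n^{-1/2}$ precisely when \eqref{eq:coh} has a square integrable solution.
\item Hyperbolicity imposes neither a power law nor any better subexponential bound. For the standard map at every large parameter, all powers from $1/2$ upwards and all stretched exponentials occur. The power law does hold for measures of maximal entropy.
\item We have not determined the rate for area-typical chaotic orbits of the standard map. By Theorem \ref{thm:hyp}, the power law in that case is equivalent to polynomial growth of the field $v$ along such orbits.
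\end{itemize}

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D, 43 (1990), pp. 199--219.

\bibitem{BB} N. Bertozzi and C. Bonanno, \emph{Asymptotic behaviour of the confidence region in orbit determination for hyperbolic maps with a parameter}, arXiv:2405.13840.

\bibitem{BL} J. Bochi and P. Lessa, \emph{On the distribution of the angle between Oseledets spaces}, preprint, 2025.

\bibitem{BCS1} J. Buzzi, S. Crovisier and O. Sarig, \emph{Continuity properties of Lyapunov exponents for surface diffeomorphisms}, Invent. Math., 230 (2022), pp. 767--849.

\bibitem{BCS2} J. Buzzi, S. Crovisier and O. Sarig, \emph{Strong positive recurrence and exponential mixing for diffeomorphisms}, arXiv:2501.07455.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

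\bibitem{DP} M. Denker and W. Philipp, \emph{Approximation by Brownian motion for Gibbs measures and flows under a function}, Ergodic Theory Dynam. Systems, 4 (1984), pp. 541--552.

\bibitem{Duarte} P. Duarte, \emph{Plenty of elliptic islands for the standard family of area preserving maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 11 (1994), pp. 359--409.

\bibitem{HCFLM} \`A. Haro, M. Canadell, J.-Ll. Figueras, A. Luque and J. M. Mondelo, \emph{The Parameterization Method for Invariant Manifolds}, Springer, 2016.

\bibitem{Maro} S. Mar\`o, \emph{Orbit determination for standard-like maps: asymptotic expansion of the confidence region in regular zones}, arXiv:2006.05931.

\bibitem{MB} S. Mar\`o and C. Bonanno, \emph{Asymptotic behaviour of orbit determination for hyperbolic maps}, arXiv:2012.13017.

\bibitem{MG} A. Milani and G. F. Gronchi, \emph{Theory of Orbit Determination}, Cambridge University Press, 2010.

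\bibitem{New} S. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci., 50 (1979), pp. 101--151.

\bibitem{OA} OpenAI, \emph{Positive metric entropy for the standard map at large parameters}, preprint, github.com/openai/math, September 2026.

\bibitem{Rud} D. J. Rudolph, \emph{Asymptotically Brownian skew products give non-loosely Bernoulli K-automorphisms}, Invent. Math., 91 (1988), pp. 105--128.

\bibitem{Rue} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat., 9 (1978), pp. 83--87.

\bibitem{SAS} D. Sanz-Alonso and A. M. Stuart, \emph{Long-time asymptotics of the filtering distribution for partially observed chaotic dynamical systems}, SIAM/ASA J. Uncertain. Quantif., 3 (2015), pp. 1200--1220.

\bibitem{SM} F. Spoto and A. Milani, \emph{Shadowing Lemma and chaotic orbit determination}, Celest. Mech. Dyn. Astron., 124 (2016), pp. 295--309.

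\bibitem{Wang} Q. Wang, \emph{Convergence of the least squares shadowing method for computing derivative of ergodic averages}, SIAM J. Numer. Anal., 52 (2014), pp. 156--170.

\bibitem{Wis} J. Wisdom, \emph{Urey Prize Lecture: Chaotic dynamics in the solar system}, Icarus, 72 (1987), pp. 241--275.

\end{thebibliography}

\end{document}
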